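\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\A}{\mathcal A}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{Optimal Bound on the Dimension of the Attractor for a Nonequilibrium Stefan Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the two-phase Stefan problem with interface kinetics that models solid combustion. Let $\gamma$ be the heat loss coefficient and $L$ the Lipschitz constant of the kinetic function. We prove that the fractal dimension of the attractor is at most $L^2/(4\gamma)$. The earlier estimate of Frankel and Roytburd grows like $\gamma^{-3}$ and like $L^4$. We show that the constant $1/4$ cannot be lowered, and that the order $L^2/\gamma$ is attained by smooth monotone kinetics in the whole range $L^2>4\gamma$. The lower bound rests on a construction of chaotic pulsations of the front. In a weighted norm we obtain an upper bound that is uniform in $\gamma\ge0$.
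\end{abstract}

\section{Introduction}

This paper is concerned with the number of degrees of freedom in the long-time dynamics of a sharp-interface model of condensed phase combustion. Computations of Frankel, Roytburd and Sivashinsky \cite{FRS} show that the front in this model may travel steadily, oscillate periodically, or pulsate chaotically.

For a front moving to the right, the temperature $u$ and the interface position $s$ satisfy
\begin{gather}
u_t=u_{xx}-\gamma u,\qquad x\ne s(t),\label{he}\\
\dot s(t)=c(t)=f(u(s(t),t)),\qquad [u_x(s(t),t)]=-c(t).\label{kc}
\end{gather}
The brackets denote the jump across the interface, and $\gamma$ measures the heat losses. Of the kinetic function we require only that
\begin{equation}\label{kin}
f\in C^1[0,\infty),\qquad 0\le v_0\le f\le V^0,\qquad |f'|\le L\quad(L>0).
\end{equation}
We call $f$ \emph{standard} if in addition $f\in C^\infty$, $f'>0$ and $v_0>0$.

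After treating the one-phase problem \cite{FR1}, Frankel and Roytburd \cite{FR} studied (\ref{he})--(\ref{kc}) for $\gamma>0$ and monotone kinetics with $v_0>0$. (Their notation is recovered by $x\to-x$, $g=-f$, $\nu_0=1/L$.) They bounded the Hausdorff dimension of the attractor $\A$ in $L^2(\R)$ by
\begin{equation}\label{old}
\frac1\gamma\Big[\Big(\frac L2+\frac{L^2}4\Big)^2+\frac{\mathcal N^2}2\Big],
\end{equation}
where $\mathcal N$ depends on $v_0,V^0,\gamma$ and $\mathcal N^2\ge8(V^0)^3/\gamma^2$. Later \cite{FR2} they proved that the Hausdorff dimension is also finite without heat losses, in weighted Sobolev spaces. We know of no earlier lower bound that grows as $\gamma\to0$, and of no earlier proof of chaos in this model.

We show that \emph{for every kinetics (\ref{kin}) the fractal dimension of the attractor in $L^2(\R)$ satisfies}
\begin{equation}\label{new}
\dim_F\A\le\frac{L^2}{4\gamma}
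\end{equation}
(Theorem \ref{upper}). This is smaller than (\ref{old}) for all values of the parameters, and needs neither monotonicity nor $v_0>0$. In a weighted norm the bound becomes $L^2/(4\gamma+v_0^2)$, the case $\gamma=0$ included. We then show that \emph{both the constant and the order in (\ref{new}) are optimal} (Theorem \ref{sharp}). The factor $1/4$ cannot be replaced by a smaller one, and whenever $L^2>4\gamma$ there are standard kinetics with $\dim_H\A\ge c_0L^2/\gamma$, where $c_0>0$ is an absolute constant. For $L^2\le4\gamma$ the attractor of a standard kinetics is a single point.

The upper bound follows the volume method of \cite{FR,T}. The new ingredient is an identity showing that the term through which the velocity enters the linearized problem has Fourier transform of modulus at most one, whatever the history of the front.

The lower bound takes more work. It cannot come from counting unstable modes of a traveling wave, whose dispersion relation is only quadratic. Instead we design a kinetics for which the small amplitude limit of the problem has a homoclinic orbit of Shilnikov type \cite{S}. We glue copies of this orbit, in the spirit of Lin's method \cite{L}, into solutions of (\ref{he})--(\ref{kc}) labeled by binary sequences. Finally we prove that the temperature behind the front keeps a record of the sequence which fades only at a rate of order $\gamma$.

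\section{The attractor and volume contraction: Previous results}

Let $G(x,t)=(4\pi t)^{-1/2}e^{-x^2/4t}$. For standard $f$ and $\gamma>0$ it is shown in \cite{FR} that, in the frame attached to the interface, the problem has a compact global attractor in the uniform norm, which the semigroup maps onto itself. Each solution is the sum of a single layer potential and a contribution from the initial data of size $O(e^{-\gamma t})$. Letting the initial time tend to $-\infty$, we see that the orbits on the attractor satisfy, for all real $t$,
\begin{equation}\label{rep}
\begin{gathered}
U(x,t)=\int_0^\infty e^{-\gamma r}G\big(x+s(t)-s(t-r),r\big)\,c(t-r)\,dr,\\
\dot s(t)=c(t)=f(U(0,t)).
\end{gathered}
\end{equation}
Conversely, a solution of (\ref{rep}) with continuous $c$, which we call a \emph{complete solution}, is a bounded orbit and lies on the attractor. Thus
\[
\A=\{U(\cdot,0):\ U\text{ is a complete solution}\}.
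\]
We take this as the definition of $\A$ for all kinetics (\ref{kin}) and all $\gamma\ge0$ with $\gamma+v_0>0$. A constant velocity gives $U(0,t)=c/\sqrt{c^2+4\gamma}$, so $\A$ contains a traveling wave by the intermediate value theorem.

For a bounded operator $\Lambda$ on a Hilbert space let $\omega_m(\Lambda)$ be the largest factor by which it multiplies $m$-dimensional volumes. Put $\omega_0=1$ and $\omega_{m+p}=\omega_m^{1-p}\omega_{m+1}^p$ for $0<p<1$. We shall use the following theorem of Chepyzhov and Ilyin \cite{CI}; see also \cite{Z}.

\begin{theorem}\label{ci}
Let $X$ be a compact subset of a Hilbert space and $SX=X$. Suppose that there are bounded operators $DS(u)$, norm continuous in $u\in X$, such that $\|S\tilde u-Su-DS(u)(\tilde u-u)\|=o(\|\tilde u-u\|)$ uniformly on $X$. If $\sup_X\omega_d(DS(u))<1$, then $\dim_FX\le d$.
\end{theorem}

\section{A priori estimates on the attractor}

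Fix $\beta$ such that
\begin{equation}\label{kappa}
0\le\beta\le v_0/2,\qquad \kappa:=\gamma+\beta(v_0-\beta)>0.
\end{equation}
Let $H=L^2(\R,e^{2\beta x}dx)$, and let $H^{\pm1}$ be the Sobolev spaces with the same weight. The case $\beta=0$ is that of \cite{FR}; weights were used to treat $\gamma=0$ in \cite{FR2}. We write $\hat w=\int e^{zx}w(x)\,dx$ with $z=\beta+ik$, $k\in\R$, and
\[
\|w\|^2=\frac1{2\pi}\int|\hat w|^2dk,\qquad [w]^2=\frac1{2\pi}\int k^2|\hat w|^2dk,\qquad |w|_*=\frac1{2\pi}\int|\hat w|\,dk.
\]
Then $\|\cdot\|$ is the norm of $H$ and $|w(0)|\le|w|_*$. The Cauchy--Schwarz inequality with the weight $k^2+\mu^2$ gives Carlson's inequality in the form
\begin{equation}\label{carl}
2\mu|w|_*^2\le[w]^2+\mu^2\|w\|^2,\qquad\mu>0.
\end{equation}

\begin{lemma}\label{key}
Let $U$ be a complete solution and $b=\delta_0+U_x$, where $\delta_0$ is the Dirac mass at the origin. Then $|\hat U|\le V^0/(k^2+\kappa)$ and $|\hat b|\le1$.
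\end{lemma}

\begin{proof}
Put $E(r)=\exp\{-(\gamma-z^2)r-z(s(t)-s(t-r))\}$. Since $c\ge v_0$, we have $|E(r)|\le e^{-(k^2+\kappa)r}$. By (\ref{rep}), $\hat U=\int_0^\infty E(r)c(t-r)\,dr$, which gives the first bound. Integrating $-E'=(\gamma-z^2+zc(t-r))E$ we obtain the identity
\begin{equation}\label{id}
\hat b=1-z\hat U=(\gamma-z^2)\int_0^\infty E(r)\,dr.
\end{equation}
It remains to note that $|\gamma-z^2|\le\gamma+\beta^2+k^2\le\kappa+k^2$.
\end{proof}

Differentiating the formula for $\hat U$ we get $\hat U_t=(z^2-cz-\gamma)\hat U+c$. Hence $U$ is bounded in $H^1$ and
\begin{equation}\label{frame}
U_t=U_{xx}+cU_x-\gamma U+c\,\delta_0\quad\text{in }H^{-1}.
\end{equation}

\begin{proposition}\label{comp}
The set $\A$ is compact in $H^1$.
\end{proposition}

\begin{proof}
We have $|\hat U|\le C(1+k^2)^{-1}$ and $|\hat U_t|\le C$. Therefore the functions $U(0,\cdot)$ are uniformly H\"older continuous, and so are the velocities. From any sequence of complete solutions we can thus select one whose velocities converge locally uniformly. By dominated convergence, first in $r$ and then in $k$, the profiles converge in $H^1$ for each $t$, and the limit satisfies (\ref{rep}).
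\end{proof}

\section{Decay of the volume elements}

Consider the linear problem
\begin{equation}\label{lin}
w_t=\Lambda(t)w:=w_{xx}+c(t)w_x-\gamma w+a(t)\,w(0,t)\,b(t),
\end{equation}
where $c$, $a$ and $b\in H^{-1}$ are continuous in $t$, and $v_0\le c\le V^0$, $|a|\le L$, $|\hat b|\le1$. Since $\Re(z^2-cz-\gamma)\le-k^2-\kappa$ and $|\langle b,\phi\rangle|\le|\phi|_*$,
\begin{equation}\label{form}
\langle\Lambda\phi,\phi\rangle\le-[\phi]^2-\kappa\|\phi\|^2+L\,|\phi(0)|\,|\phi|_*.
\end{equation}
By (\ref{carl}) with $\mu=L$ this is a G\aa rding inequality. The standard variational theory \cite[Chap.~II]{T} therefore gives a unique solution in $C([0,t];H)\cap L^2(0,t;H^1)$ for each $w(0)\in H$. By the energy estimate for the difference of two solutions, the solution operator $\mathcal S(t)$ depends in operator norm Lipschitz continuously on $\Lambda\in C([0,t];\mathcal L(H^1,H^{-1}))$.

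\begin{proposition}\label{vol}
For all $d\ge0$ and $t\ge0$, $\ \omega_d(\mathcal S(t))\le\exp\{(L^2/4-\kappa d)t\}$.
\end{proposition}

\begin{proof}
It suffices to treat integers $d=m\ge1$. The logarithmic derivative of the volume spanned by $m$ solutions is $\sum_j\langle\Lambda\phi_j,\phi_j\rangle$, where $\phi_1,\dots,\phi_m$ is any orthonormal basis of their span \cite[Chap.~V]{T}. Following \cite{FR}, choose the basis so that $\phi_j(0)=0$ for $j\ge2$. By (\ref{form}) each of these $m-1$ elements contributes at most $-\kappa$. By (\ref{form}) and (\ref{carl}) with $\mu=L/2$, the first contributes at most $L^2/4-\kappa$.
\end{proof}

\section{Differentiability and the upper bound}

Let $U,\tilde U$ be complete solutions. By (\ref{frame}) and Lemma \ref{key}, their difference $w=\tilde U-U$ solves a problem of the form (\ref{lin}), with
\begin{equation}\label{coef}
c=f(U(0,t)),\qquad a=\int_0^1f'\big(U(0,t)+\vartheta w(0,t)\big)d\vartheta,\qquad b=\delta_0+\tilde U_x.
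\end{equation}
Proposition \ref{vol} with $d=1$ gives
\begin{equation}\label{lip}
\|\tilde U(t)-U(t)\|\le e^{(L^2/4-\kappa)t}\|\tilde U(0)-U(0)\|,\qquad t\ge0.
\end{equation}
In particular $S:U(0)\mapsto U(1)$ is a well-defined Lipschitz map of $\A$ onto itself.

\begin{theorem}\label{upper}
Under the assumptions (\ref{kin}) and (\ref{kappa}), the fractal dimension of $\A$ in $L^2(\R,e^{2\beta x}dx)$ is at most $L^2/(4\kappa)$. In particular,
\[
\dim_F\A\le\frac{L^2}{4\gamma}\ \text{ in }L^2(\R),\qquad
\dim_F\A\le\frac{L^2}{4\gamma+v_0^2}\ \text{ in }L^2(\R,e^{v_0x}dx),
\]
whenever the denominator is positive. If $L^2<4\gamma+v_0^2$, then $\A$ consists of one traveling wave.
\end{theorem}

\begin{proof}
Let $\mathcal S[U,\tilde U]$ be the time-one solution operator of (\ref{lin}) with the coefficients (\ref{coef}). It maps $\tilde U(0)-U(0)$ to $\tilde U(1)-U(1)$. By Proposition \ref{comp} the topologies of $H$ and $H^1$ agree on $\A$. Together with (\ref{lip}) this shows that the coefficients depend continuously on $(U(0),\tilde U(0))$, uniformly in $t\in[0,1]$. So $\mathcal S[U,\tilde U]$ is uniformly norm continuous on the compact set $\A\times\A$, and $DS=\mathcal S[U,U]$ has the properties required in Theorem \ref{ci}. By Proposition \ref{vol} that theorem applies with any $d>L^2/(4\kappa)$. The last assertion follows from (\ref{lip}) with $\beta=v_0/2$, since $S\A=\A$.
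\end{proof}

\section{Pulses of small amplitude}\label{pulses}

\subsection{The limit equation}

We turn to lower bounds. We shall use the kinetics
\begin{equation}\label{feps}
f(1+\eps\theta)=1+\eps\big(F(\theta)+\eps\tanh\theta\big).
\end{equation}
Here $F$ belongs to the class $\mathcal F$ of smooth nondecreasing functions that are constant near $\pm\infty$ and equal $a\theta$ near $\theta=0$; from now on $a=13/3$. For small $\eps>0$ the kinetics (\ref{feps}) is standard.

Put $c=1+\eps y$ and $\gamma=0$ in the integral in (\ref{rep}). As $G_x(r,r)=-G(r,r)/2$, the derivative of $U(0,t)$ in $\eps$ at $\eps=0$ is $K*y$, where $K(t)=0$ for $t<0$ and otherwise
\[
K(t)=G(t,t)-\frac12\int_t^\infty G(r,r)\,dr=G(t,t)\Big(1-\frac12\int_0^\infty\frac{e^{-r/4}\,dr}{\sqrt{1+r/t}}\Big).
\]
This leads to the limit equation
\begin{equation}\label{lim}
\theta=K*F(\theta)\quad\text{on }\R,
\end{equation}
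which we study in this section. The passage back to $\eps>0$ is justified in Section \ref{chaos}.

The last factor in the formula for $K$ decreases from $1$ to $-1$. So $K$ is positive on an interval $(0,t_*)$ and negative afterwards. Its Laplace transform is
\[
\int_0^\infty e^{-\mu t}K(t)\,dt=\frac{q-1}{q(q+1)},\qquad q=\sqrt{1+4\mu}.
\]
Thus $\int K=0$, and $P(t)=\int_0^tK$ is positive for $t>0$ and decreases to zero on $[t_*,\infty)$. Since $K(t)\sim-G(t,t)$ at infinity,
\begin{equation}\label{KP}
K(t)/P(t)\to-1/4\ \ (t\to\infty),\qquad |K|+|K'|\le C_\tau P\ \text{ on }[\tau,\infty),\ \tau>0.
\end{equation}

The causal resolvent $R_+=K+aK*R_+$ has the transform $(q-1)/\Pi(q)$, where $\Pi(q)=q^2-(a-1)q+a$. The roots $q=(5\pm i\sqrt{14})/3$ give simple poles at $\mu=\lambda,\bar\lambda$, where
\[
\lambda=\rho+i\omega,\qquad\rho=1/18,\qquad\omega=5\sqrt{14}/18.
\]
Moving the contour of inversion to the cut $\mu\le-1/4$, we find $R_+(t)=\Re(Be^{\lambda t})+R_0(t)$ for $t>0$, with a complex $B\ne0$ and
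\[
R_0(t)=\frac1{2\pi}\int_0^\infty\frac{k^2(k^2-1)}{|\Pi(ik)|^2}\,e^{-(1+k^2)t/4}\,dk.
\]
Define $R(t)=R_+(t)-\Re(Be^{\lambda t})$ on the whole line. Then
\begin{equation}\label{Rb}
|R(t)|+|tR'(t)|\le C|t|^{-1/2}e^{-\rho|t|/2},\qquad t\ne0.
\end{equation}
Since $aK*e^{\lambda t}=e^{\lambda t}$, we also have $R=K+aK*R$, so $I+aR*$ is the inverse of $I-aK*$ on $L^\infty(\R)$. Put $N(\theta)=F(\theta)-a\theta$. For bounded $\theta$, equation (\ref{lim}) is then equivalent to $\theta=R*N(\theta)$.

\begin{lemma}\label{tail}
Let $n\not\equiv0$ be real and continuous with compact support. To the right of the support $R_0*n$ is analytic, and it has no zeros near $+\infty$.
\end{lemma}

\begin{proof}
There $R_0*n$ is given by the integral for $R_0$ with the extra factor $\int n(\tau)e^{(1+k^2)\tau/4}d\tau$, which shows analyticity. This factor is a nonzero entire function of $k^2$. By Watson's lemma $R_0*n\sim Ct^{-j-3/2}e^{-t/4}$ for some $j\ge0$ and $C\neq0$.
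\end{proof}

For $Z\in\C$ let $h_Z$ be the solution of the Volterra equation
\begin{equation}\label{hZ}
h=\Re(Ze^{\lambda t})+R_+*N(h)
\end{equation}
that equals $\Re(Ze^{\lambda t})$ near $-\infty$. It solves (\ref{lim}). It is smooth in $Z$ and in parameters entering $F$ smoothly. It is also smooth in $t$, because $h_Z(t+\tau)=h_{Ze^{\lambda\tau}}(t)$. If $Z\ne0$ and $h_Z\to0$ as $t\to+\infty$, we call $h_Z$ a \emph{pulse}. The pulse we construct spirals away from zero, makes one large burst, and then recovers slowly from below.

\subsection{Construction of a pulse: The recovery}

During the recovery the temperature is monotone. We can therefore prescribe the solution and read off the kinetics from it.

\begin{lemma}\label{rec}
There is a smooth nondecreasing $F_0$, equal to $a\theta$ on $[-3,\infty)$ and to a constant $F_-$ on a half-line $(-\infty,-M]$, $M>3$, with the following property. The solution $\theta_0$ of
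\begin{equation}\label{receq}
\theta=-e^{-t/4}+K*F_0(\theta)
\end{equation}
that equals $-e^{-t/4}$ near $-\infty$ satisfies $\dot\theta_0>0$ and $\theta_0(+\infty)=0$.
\end{lemma}

\begin{proof}
Take a smooth nondecreasing $X$ that is $0$ on $(-\infty,0]$, is $1$ on $[1,\infty)$, and is convex on $[0,1/2]$, with $X(1/2)=1/2$. Let $\chi(t)=X(\nu t)/a$ with $\nu>0$ small, and let
\[
Q\chi(t)=\frac2{\sqrt\pi}\int_{-\infty}^t\frac{\dot\chi(\tau)\,d\tau}{\sqrt{t-\tau}},\qquad\text{so that }Q^2=4\frac d{dt}.
\]
Define the bounded smooth functions
\begin{align*}
m&=Q(Q+1)\Pi(-Q)\chi=\big(Q^4+aQ^3+(2a-1)Q^2+aQ\big)\chi,\\
p&=1+(Q-1)\Pi(-Q)\chi=1-a\chi+\big(Q^3+(a-2)Q^2+Q\big)\chi.
\end{align*}
For $\nu t\le1/2$ the functions $Q\chi,\dots,Q^4\chi$ are nonnegative and $1-a\chi\ge1/2$. For $\nu t\ge1/2$ we have $1-a\chi\ge0$, $Q^2\chi\ge0$, and
\[
Q\chi\ge\frac1{a\sqrt{\pi t}},\qquad|Q^3\chi|+|Q^4\chi|\le\frac{C\nu}{\sqrt t}.
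\]
So for small $\nu$ we have $m\ge0$ and $p>0$ everywhere. Moreover $m=0$ for $t\le0$, and $m=a(Q^3+Q)\chi=ap$ for $t\ge1/\nu$. Comparing Laplace transforms we see that $e^{-t/4}(p-1)=K*(e^{-t/4}m)$.

Set $\theta_0=-C_1\int_t^\infty e^{-\tau/4}p\,d\tau$ and $y_0=-C_1\int_t^\infty e^{-\tau/4}m\,d\tau$, with $C_1>0$ such that $\theta_0(1/\nu)=-3$. Then $\theta_0=-4C_1e^{-t/4}+K*y_0$. Take $F_0=y_0\circ\theta_0^{-1}$ on $(-\infty,0)$, continued by $a\theta$. A shift of time removes the factor $4C_1$.
\end{proof}

\subsection{Construction of a pulse: The burst}

\begin{proposition}\label{pulse}
There is $F\in\mathcal F$, equal to $a\theta$ on $[-1,1]$, for which $h=h_1$ is a pulse with $\max h>1$. This pulse has only finitely many critical points in $\{t\ge0:|h(t)|\le1/2\}$.
\end{proposition}

\begin{proof}
Choose $\varphi_1,\varphi_2\in C_c^\infty(-3,-2)$ such that the two numbers $\int e^{-\lambda t}\varphi_i(\theta_0)\,dt$ are independent over $\R$. This is possible because $\dot\theta_0>0$. For small $\alpha\in\R^2$ put $F_\alpha=F_0+\alpha_1\varphi_1+\alpha_2\varphi_2$. For large $A$ let $F\in\mathcal F$ equal $F_\alpha$ on $(-\infty,1]$ and $a+A$ on $[1+1/A,\infty)$, with an interpolation independent of $\alpha$. Let $h=h_1$ and $y=F(h)$. Then $h=e^{\rho t}\cos\omega t$ for $t\le0$, and
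\[
h=P*\dot y,\qquad \dot h=K*\dot y,\qquad\dot y=F'(h)\dot h.
\]
All limits below are taken as $A\to\infty$ and are uniform in $\alpha$.

We use the following observation twice. Suppose that the function $\pm\int_{-\infty}^{t_0}K(t-\tau)\dot y(\tau)\,d\tau$ is at least $e_0>0$ on $[t_0,t_0+\tau_0]$, where $\tau_0\le t_*$. Then $\pm\dot h\ge e_0$ on this interval. Indeed, up to the first zero of $\dot h$ the remaining part of $K*\dot y$ has the same sign, so no such zero occurs.

\emph{The rise.} We have $h(0)=1$ and $\dot h(0)=\rho$. By the observation, $\dot h\ge\rho/2$ on an interval $[0,\tau_0]$ independent of $A$. So $y$ increases by $A$ within a time $O(1/A)$. It then stays constant until the time $t_1$ at which $h$ returns to $1+1/A$. Up to that time $h$ equals $h^+=P*(\dot y\,1_{t\le\tau_0})$. By (\ref{KP}) and the shape of $P$,
\[
h^+=AP+O(P),\qquad\dot h^+=AK+O(P)\qquad\text{on }[\tau_0,\infty).
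\]
Hence $t_1$ is finite, $t_1\to\infty$, and $\dot h^+/h^+\to-1/4$ uniformly on $[t_1,\infty)$. In particular $0<h^+(t_1+r)\le2e^{-r/5}$ for $r\ge0$.

\emph{The fall.} The observation with $t_0=t_1$ gives $\dot h\le-e_1<0$ on $[t_1,t_1+t_*]$, with $e_1$ independent of $A$. So $h$ is back at the level $1$ at a time $t_2=t_1+O(1/A)$. For $t\ge t_2$ write
\begin{equation}\label{fall}
h(t)=E(t)+\int_{t_2}^tK(t-\tau)\big(F(h)-F_-\big)d\tau,\qquad E=K*(y1_{t\le t_2}+F_-1_{t>t_2}).
\end{equation}
The function $E$ does not depend on $\alpha$, and
\[
E(t_1+r)=h^+(t_1+r)-AP(r)+O(P(r)),\qquad r\ge t_*.
\]
Define $t_A>t_1+t_*$ by $AP(t_A-t_1)=1$. By (\ref{KP}), $E(t_A+t)\to-e^{-t/4}$ uniformly on each half-line $t\ge-T_1$. As long as $h\le1$, the integral in (\ref{fall}) is bounded by $C_0=(a-F_-)\|K\|_{L^1}$. Fix $T_1$ with $e^{T_1/4}>M+C_0+3$. Since $P$ decreases after $t_*$, we have $E\le-M-C_0$ on $[t_1+t_*,t_A-T_1]$. By continuation $h\le-M$ there, and the integrand in (\ref{fall}) vanishes on this interval. For times beyond $t_A-T_1$ the contribution of $[t_2,t_1+t_*]$ tends to zero. Therefore $\theta(t)=h(t_A+t)$ satisfies
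\begin{equation}\label{shift}
\theta=-e^{-t/4}+o(1)+\int_{-T_1}^tK(t-\tau)\big(F(\theta)-F_-\big)d\tau,
\end{equation}
where $o(1)$ is uniform on $t\ge-T_1$.

\emph{The return.} Let $\theta_\alpha$ solve (\ref{receq}) with $F_\alpha$ in place of $F_0$, and let $\theta_0(T_2)=-1$. For small $\alpha$ we have $\theta_\alpha<-3/4$ up to the time $T_2$. By (\ref{shift}) and Gronwall's inequality, $\theta-\theta_\alpha\to0$ uniformly on $[-T_1,T_2]$. Continue $\theta$ and $\theta_\alpha$ past $T_2$ by solving their equations with the linear law $a\theta$ in place of the kinetics. Call the results $\bar\theta$ and $\bar\theta_\alpha$.

The function $\theta_\alpha$ coincides with $\theta_0$ until it reaches the supports of the $\varphi_i$, and then stays above $-3$ up to $T_2$. So with $n_\alpha=1_{t\le T_2}\sum\alpha_i\varphi_i(\theta_\alpha)$ we have
\[
\bar\theta_\alpha-\theta_0=R_+*n_\alpha=R*n_\alpha+\Re\big(W_\infty(\alpha)e^{\lambda t}\big),\qquad W_\infty(\alpha)=B\int e^{-\lambda t}n_\alpha\,dt.
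\]
Here $W_\infty(0)=0$, and $W_\infty'(0):\R^2\to\C$ is invertible by the choice of the $\varphi_i$. The difference $w=\bar\theta-\bar\theta_\alpha$, taken to be zero before $-T_1$, solves $w=aK*w+e$ with $\sup|e|\to0$. Therefore
\[
w=e+aR*e+\Re\Big(aBe^{\lambda t}\int_{-T_1}^\infty e^{-\lambda\tau}e(\tau)\,d\tau\Big).
\]
Altogether $\bar\theta=\theta_0+\Re(W_A(\alpha)e^{\lambda t})+O(|\alpha|)+o(1)$ uniformly on $[T_2,\infty)$, where $W_A$ is continuous and $W_A\to W_\infty$ uniformly. Fix a small disc of parameters $\alpha$ and then a large $A$. By Brouwer degree $W_A$ has a zero in the disc. For this $\alpha$ the function $\bar\theta$ stays in $(-2,1)$ after $T_2$. Since $F$ is linear there, $\bar\theta=\theta$. Thus $h$ is bounded and $n=N(h)$ has compact support, so $h=R*n$ is a pulse.

On $[0,t_A+T_2]$ the pulse meets $[-1/2,1/2]$ only during the fall, where $\dot h<0$. To the right of the support of $n$ we have $\dot h=R_0*\dot n$, which has finitely many zeros in $[t_A+T_2,\infty)$ by Lemma \ref{tail}.
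\end{proof}

\subsection{Nondegenerate pulses}

Let $h=h_{Z_0}$ be a pulse. Choose $\eta\in(0,1/4)$ so that $F$, and the perturbations of $F$ under consideration, equal $a\theta$ on $[-2\eta,2\eta]$. Choose a compact interval $J$ outside of which $|h|<\eta$. For nearby $Z$ and $F$ put
\[
W(Z,F)=Z+B\int_Je^{-\lambda t}N(h_Z)\,dt.
\]
By (\ref{hZ}), up to the right end of $J$ we have
\begin{equation}\label{W}
h_Z=\Re(We^{\lambda t})+R*(1_JN(h_Z)).
\end{equation}
For $h$ itself (\ref{W}) holds on $\R$, so $W=0$. Conversely, if $W=0$ for nearby data, the right side of (\ref{W}) is uniformly close to $h$. It then lies in $[-2\eta,2\eta]$ off $J$, equals $h_Z$ everywhere, and is a pulse. By translation invariance, the real-linear map $D_ZW:\C\to\C$ annihilates $\lambda Z_0$. We call the pulse \emph{nondegenerate} if $D_ZW\ne0$. This does not depend on the choice of $J$.

\begin{proposition}\label{nondeg}
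Some $F\in\mathcal F$, strictly increasing on $[0,1]$, has a nondegenerate pulse with maximum greater than $1$.
\end{proposition}

\begin{proof}
Suppose not, and take $F$ and $h=h_1$ from Proposition \ref{pulse}. Let $\psi$ solve the adjoint Volterra equation
\begin{equation}\label{adj}
\psi(t)=Be^{-\lambda t}+\int_t^\infty R_+(\tau-t)N'(h(\tau))\psi(\tau)\,d\tau.
\end{equation}
Linearize (\ref{hZ}) and use Fubini's theorem. The derivative of $W$ in the direction $(\zeta,\varphi)$, with $\zeta\in\C$ and $\varphi\in C_c^\infty(0,1/2)$, is then seen to be
\begin{equation}\label{dW}
\zeta+\int\psi\,N'(h)\Re(\zeta e^{\lambda\tau})\,d\tau+\int\psi\,\varphi(h)\,d\tau.
\end{equation}
Since $h$ is degenerate, the first two terms cancel for every $\zeta$. Taking $\zeta=Be^{-\lambda t}$, we get from (\ref{adj}) that $\psi(t)=\int R_0(\tau-t)N'(h)\psi\,d\tau$ near $-\infty$. Let $\psi^w=\Re(w\psi)$ with $w\in\C\setminus\{0\}$. If $N'(h)\psi^w\equiv0$, this formula gives $\psi^w=0$ near $-\infty$, whereas (\ref{adj}) gives $\psi^w=\Re(wBe^{-\lambda t})$. This is impossible. By Lemma \ref{tail} with time reversed, $\psi^w$ therefore has no zeros near $-\infty$.

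Let $\tau_n\to-\infty$ be the local maxima of $e^{\rho t}\cos\omega t$. By Proposition \ref{pulse} the critical values of $h$ in $(0,1/2)$ are isolated, and for large $n$ the point $\tau_n$ is the only critical point on its level. Let $\varphi\ge0$, with $\int\varphi=1$, concentrate at a positive level from below. The change of variable $\theta=h(\tau)$ shows that $\int\psi^w\varphi(h)$ stays bounded if the level is regular. It is unbounded if the level is $h(\tau_n)$ with $n$ large. Hence no nonzero real functional annihilates the range of $\varphi\mapsto\int\psi\varphi(h)$. So there are $\varphi_1,\varphi_2\in C_c^\infty(0,1/2)$ whose images span $\C$ over $\R$.

Fix a large $n$ with $\psi(\tau_n)\ne0$. Fix an open interval $I$, with closure in $(0,1/2)$, that contains $h(\tau_n)$ and the supports of $\varphi_1,\varphi_2$. Choose $\eta$ and $J$ accordingly. For $\varphi\in C_c^\infty(I)$ the implicit function theorem solves
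\[
W(Z,F+\alpha_0\varphi+\alpha_1\varphi_1+\alpha_2\varphi_2)=0
\]
for $\alpha=(\alpha_1,\alpha_2)$. The solution is defined for $Z$ in a real interval $[1,Z_1]$ independent of $\varphi$, and for small $\alpha_0$. All the resulting pulses are degenerate, so $\alpha$ does not depend on $Z$. In particular $\alpha=0$ when $\alpha_0=0$, and each $h_Z$, $1\le Z\le Z_1$, is a pulse for $F$ itself. Let $\psi_Z$ be its adjoint solution. Differentiating in $\alpha_0$ at $\alpha_0=0$, once at $Z$ and once at $1$, we get from (\ref{dW})
\begin{equation}\label{contra}
\Big|\int\psi_Z\,\varphi(h_Z)\Big|\le C\Big|\frac{\partial\alpha}{\partial\alpha_0}\Big|\le C'\Big|\int\psi\,\varphi(h)\Big|,
\end{equation}
with constants independent of $\varphi$.

Now fix $Z>1$ close to $1$. Near $\tau_n$ we have $h_Z=Zh$, and on $J$ the pulse $h_Z$ is $C^1$-close to $h$. So $\tau_n$ is the only critical point of $h_Z$ on the level $Zh(\tau_n)$, and $\psi_Z(\tau_n)\neq0$. But this level is regular for $h$. Concentrating $\varphi$ at it contradicts (\ref{contra}).
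\end{proof}

\section{Chaotic pulsations of the free interface}\label{chaos}

Fix $F$ and $h=h_{Z_0}$ as in Proposition \ref{nondeg}. We return to the full problem with the kinetics (\ref{feps}), and build trains of pulses separated by short and long gaps in any prescribed order.

\begin{proposition}\label{horse}
There are $T,C,c_1,\eps_0>0$ with the following property. For $0<\eps\le\eps_0$ and $0<\gamma\le\eps^2$, every $\sigma\in\{0,1\}^\Z$ determines a complete solution with $s_\sigma(0)=0$ and $|\dot s_\sigma-1|\le C\eps$. Suppose that $n\ge1$, $\sigma_{-n}=0$, $\tilde\sigma_{-n}=1$, and $\sigma_j=\tilde\sigma_j$ for $j>-n$. Then for some $\bar t\in[-2nT,0]$ the function
\[
d(t)=\eps^{-1}(s_\sigma-s_{\tilde\sigma})\big(\min(\bar t+t,0)\big)
\]
satisfies
\begin{equation}\label{class}
|\dot d|\le C\ \text{ a.e.},\qquad|d(t)|\le C2^{-t/(2T)}\ \text{ for }t\ge0,\qquad\max_{[0,T]}|d|\ge c_1.
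\end{equation}
\end{proposition}

\begin{proof}
\emph{The equation for one pulse.} Shift time so that $J=[0,\ell]$. On $L^\infty(J)$ the operator $\mathcal Ly=y-R*(N'(h)y)$ is a compact perturbation of the identity. The equation $\mathcal Ly=\Re(we^{\lambda t})$ is the linearization of (\ref{hZ}) in the direction $\zeta=w-B\int e^{-\lambda t}N'(h)y\,dt$, and then $w=D_ZW\zeta$. Since $D_ZW$ has rank one, the kernel and cokernel of $\mathcal L$ are one-dimensional. Moreover $\Re(we^{\lambda t})$ is in the range of $\mathcal L$ exactly when $w$ lies on a certain line $\R w_*$, $|w_*|=1$.

Let $Y$ be a closed complement of the kernel, and define
\[
\Phi:Y\times\R\to L^\infty(J),\qquad\Phi(y,\tau)=\mathcal Ly-\Re(w_*e^{\lambda(t-\tau)}).
\]
This map has a zero for each $\tau\in(\pi/\omega)\Z$. Its derivative there is invertible, because $\lambda w_*\notin\R w_*$. Fix the zero with $\tau=0$ and another with $\tau=\tau^1>\ell$. Let $\Phi_0^{-1}$ and $\Phi_1^{-1}$ be the corresponding local inverses, which are Lipschitz.

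\emph{The unknowns.} Take a large $T$ such that $Z_0e^{-\lambda T}=\delta w_*$ with $\delta>0$; thus $\delta=|Z_0|e^{-\rho T}$ is small. Until $T$ is fixed, constants do not depend on it unless marked. Let $t_0=0$ and $t_{j+1}=t_j+T+\tau_j$. We use the continuous piecewise affine change of time $t=t(\xi)$ that maps $jT+J$ onto $t_j+J$, and $[jT+\ell,(j+1)T]$ onto the $j$th \emph{gap} $[t_j+\ell,t_{j+1}]$. We look for $U(0,t)=1+\eps\theta$, where at $\xi=jT+r$
\[
\theta=h(r)+\delta y_j(r)\ \text{ for }r\in J,\qquad\theta=g_j(r)\ \text{ for }\ell<r<T.
\]
The unknowns are $x_j=(y_j,\tau_j,g_j)$. Here $(y_j,\tau_j)$ ranges over a fixed closed ball of $Y\times\R$ with both zeros in its interior, and $\|g_j\|_{L^\infty}\le2\eta$. Then $1/2\le t'\le2$, and $N(\theta)=0$ on the gaps.

Put $\|x\|_{(j)}=\sup_i2^{-|i-j|}\|x_i\|$. We write $\Psi_j=O_*(\delta)$ if, uniformly in $j$,
\[
\|\Psi_j(x)\|_{L^\infty}\le C\delta,\qquad\|\Psi_j(x)-\Psi_j(\tilde x)\|_{L^\infty}\le C\delta\|x-\tilde x\|_{(j)}.
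\]
For a function of $\xi$ this notation refers to its restrictions to $[jT,(j+1)T]$.

\emph{The remainder.} Let $v=F(\theta)+\eps\tanh\theta$, so that $c=1+\eps v$. Let $\langle\cdot\rangle$ denote the mean over $[\xi-r,\xi]$. Then (\ref{rep}) reads
\[
1+\eps\theta(\xi)=\int_0^\infty e^{-\gamma r\langle t'\rangle}G\big(r\langle t'\rangle+\eps r\langle t'v\rangle,\,r\langle t'\rangle\big)\,\big(t'(1+\eps v)\big)(\xi-r)\,dr.
\]
The integrand is a smooth function of $\eps$, $\gamma$ and the four bounded numbers $\langle t'\rangle$, $\langle t'v\rangle$, $t'(\xi-r)$, $v(\xi-r)$. For small $\eps$ its derivatives of order at most three in these variables are $O(r^{-1/2}e^{-r/10})$. At $\eps=0$ the integral equals $(1+4\gamma)^{-1/2}$. At $\eps=\gamma=0$ its derivative in $\eps$ is $K*v$, the convolution being in the variable $t$. Since $\gamma\le\eps^2$, Taylor's formula brings the equation to the form $\theta=K*F(\theta)+\mathcal R$ with $\mathcal R=O_*(\eps)$. Equivalently,
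\begin{equation}\label{full}
\theta=R*N(\theta)+\mathcal E,\qquad\mathcal E=\mathcal R+aR*\mathcal R.
\end{equation}
In the variable $\xi$ a convolution with $R$ takes the form
\begin{equation}\label{conv}
(R*n)(\xi)=\int_\R R(r\langle t'\rangle)\,(t'n)(\xi-r)\,dr.
\end{equation}
For large $T$ the exponential in (\ref{Rb}) dominates the weights $2^{|r|/T}$, so $\mathcal E=O_*(\eps)$.

\emph{The fixed point.} On $t_j+J$ we split $R*N(\theta)$ into the contributions of the individual pulses, written in the local time $t\in J$. The $j$th pulse gives $h+\delta R*(N'(h)y_j)+O_*(\delta^2)$. Since $W=0$ for $h$, the next pulse gives
\[
-\Re\Big(Be^{\lambda(t-T-\tau_j)}\int_Je^{-\lambda r}N(h+\delta y_{j+1})\,dr\Big)=\delta\Re(w_*e^{\lambda(t-\tau_j)})+O_*(\delta^2).
\]
The pulse $j+k$ gives $O_*((C\delta)^k)$ for $k\ge2$, and the pulse $j-k$ gives $O_*((Ce^{-T/4})^k)$ for $k\ge1$. As $2\rho<1/4$, these terms add up to $O_*(\delta^2)$.

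Let $\Gamma_j$ be the restriction of $R*N(\theta)$ to the $j$th gap. It equals $\sum_ih(t-t_i)+O(\delta)$, so $|\Gamma_j|\le3\eta/2$ for large $T$. It depends only on the $(y_i,\tau_i)$. By (\ref{conv}) it is Lipschitz for $\|\cdot\|_{(j)}$, with a constant $C_T\ge1$. Thus (\ref{full}) holds if for all $j$
\begin{equation}\label{fix}
(y_j,\tau_j)=\Phi_{\sigma_j}^{-1}(\Psi_j+\mathcal E/\delta),\qquad g_j=\Gamma_j+\mathcal E.
\end{equation}
Here $\Psi_j=O_*(\delta)$ also depends only on the $(y_i,\tau_i)$, and $\mathcal E$ is restricted to the $j$th pulse and the $j$th gap, respectively.

Use the norm $\|x_j\|=\|y_j\|+|\tau_j|+(\delta/C_T)\|g_j\|$. For $\eps$ small depending on $T$, the right side of (\ref{fix}) preserves the set of unknowns. Its $j$th component has Lipschitz constant $C\delta$ for $\|\cdot\|_{(j)}$. For large $T$ it is therefore a contraction in the supremum over $j$, and has a fixed point. The single layer potential with a bounded density is continuous, so this fixed point is a complete solution.

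\emph{Comparison of two solutions.} Let $x,\tilde x$ correspond to $\sigma,\tilde\sigma$, and put $M_j=\|x-\tilde x\|_{(j)}\le C$. For $i>-n$, (\ref{fix}) gives
\[
2^{-|i-j|}\|x_i-\tilde x_i\|\le C\delta\,2^{-|i-j|}M_i\le C\delta M_j.
\]
Since $C\delta<1$, the supremum defining $M_j$ can be restricted to $i\le-n$. Hence
\begin{equation}\label{loc}
\|x_j-\tilde x_j\|\le C\delta\,2^{-(j+n)},\qquad j>-n.
\end{equation}
It follows that $t_{-n+1}-\tilde t_{-n+1}=O(\delta)$ and $t_{-n}-\tilde t_{-n}=\tau^1+O(\delta)>\ell$. So $t_{-n}+J$ lies in a gap of the second solution, where $\tilde\theta\le2\eta$. On a subinterval of fixed length we have $\theta\ge1$, because $\max h>1$. We now fix $T$ so large that all of this holds, and let the constants depend on it.

Take $\bar t=t_{-n}$. On the subinterval just found, $\dot d=v-\tilde v\ge F(1)-F(2\eta)-2\eps$. This gives the third property in (\ref{class}), and the first is clear. For $-nT\le\xi\le0$, (\ref{loc}) yields
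\[
|t(\xi)-\tilde t(\xi)|+\Big|\int_\xi^0(t'v-\tilde t'\tilde v)\,d\xi\Big|\le C2^{-(\xi+nT)/T}.
\]
The function $\eps^{-1}(s_\sigma(t)-t)$ is Lipschitz uniformly in $\eps$ and equals $-\int_\xi^0t'v\,d\xi$ at $t=t(\xi)$; the same holds for $\tilde\sigma$. Since $t(\xi)-\bar t\le2(\xi+nT)$, the second property follows.
\end{proof}

\section{Lower bounds for the dimension}

In this section $\beta=0$, so all dimensions refer to $L^2(\R)$. We must show that diffusion does not erase the difference between two pulse trains much faster than the heat losses do. For this we look at wave numbers $|k|\le\sqrt\gamma$.

\begin{theorem}\label{lower}
There are a standard kinetics $f_*$ and constants $c_*,\gamma_*>0$ such that $\dim_H\A\ge c_*/\gamma$ for all $0<\gamma\le\gamma_*$.
\end{theorem}

\begin{proof}
Let $U_\sigma\in\A$ be the profile at time $0$ of the solution in Proposition \ref{horse}. Take $\sigma,\tilde\sigma,n,\bar t,d$ as there. Subtracting the identities (\ref{id}) for the two solutions and dividing by $z=ik$, we get
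\begin{equation}\label{diff}
\hat U_{\tilde\sigma}-\hat U_\sigma=\eps(\gamma-z^2)\,e^{(\gamma-z^2)\bar t+zs_\sigma(\bar t)}\,\Delta(z),
\end{equation}
where
\begin{gather*}
\Delta(z)=\int_\R\int_0^1d(t)\,e^{(\gamma-z^2)t+z\Sigma(t,\vartheta)}\,d\vartheta\,dt,\\
\Sigma=s_\sigma(\bar t+t)-s_\sigma(\bar t)-\eps\vartheta d(t)=t+O\big(\eps(1+|t|)\big).
\end{gather*}
Put $z_0=(\ln2)/(8T)$ and $\Omega=\{|z|<z_0,\ \Re z>-\gamma/2\}$. Let $\eps$ be small and $z\in\Omega$. The exponential in $\Delta$ is then $O(e^{3z_0t})$ for $t\ge0$ and $O(e^{\gamma t/4})$ for $t\le0$. By (\ref{class}), $d=O(e^{-4z_0t})$ for $t\ge0$ and $d=O(1+|t|)$ for $t\le0$. So $\Delta$ is holomorphic in $\Omega$, with a bound that depends on $\gamma$ but not on $\sigma,\tilde\sigma$.

The functions obeying (\ref{class}) form a set that is compact under locally uniform convergence and does not contain zero. By uniqueness for the two-sided Laplace transform, there is therefore $c_2>0$ such that on this set
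\[
\max_{z_0/4\le z\le z_0/2}\Big|\int_\R d(t)\,e^{(z-z^2)t}\,dt\Big|\ge2c_2.
\]
For these real $z$ the last integral differs from $\Delta(z)$ by $O(\eps)$, uniformly in $\gamma\le\eps^2$ and in $\sigma,\tilde\sigma$. Fix $\eps$ so that this error is at most $c_2$. This defines $f_*$ by (\ref{feps}), and we put $\gamma_*=\min(\eps^2,z_0^2/4)$.

Now fix $\gamma\le\gamma_*$. The functions $\Delta$ form a normal family in the connected domain $\Omega$, and zero is not among their limits. By the identity theorem, $\int_{|k|\le\sqrt\gamma}|\Delta(ik)|^2dk$ is bounded below by a positive constant independent of $\sigma,\tilde\sigma$. For such $k$ the exponential in (\ref{diff}) has modulus at least $e^{-4\gamma Tn}$. Plancherel's theorem gives
\[
\|U_\sigma-U_{\tilde\sigma}\|\ge c(\gamma)\,e^{-4\gamma Tn},\qquad c(\gamma)>0.
\]
Consider the sequences with $\sigma_j=0$ for $j\ge0$. Give them the distance $2^{-n}$, where $-n$ is the last index at which they differ. This space has Hausdorff dimension $1$. We have shown that $U_\sigma\mapsto\sigma$ maps a subset of $\A$ onto it, and is H\"older with exponent $(\ln2)/(4\gamma T)$. Hence $\dim_H\A\ge(\ln2)/(4\gamma T)$.
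\end{proof}

Combining the upper and lower bounds we arrive at the main result.

\begin{theorem}\label{sharp}
For $L,\gamma>0$ let $D(L,\gamma)$ be the supremum of the dimension of $\A$, Hausdorff or fractal, over all standard kinetics with $f'\le L$. If $L^2\le4\gamma$, then $D(L,\gamma)=0$. If $L^2>4\gamma$, then
\[
\max\Big(1,\ c_0\frac{L^2}{\gamma}\Big)\le D(L,\gamma)\le\frac{L^2}{4\gamma},
\]
where $c_0>0$ is an absolute constant. In particular $\sup_{L,\gamma}\gamma D(L,\gamma)/L^2=1/4$.
\end{theorem}

\begin{proof}
The first assertion and the upper bound are contained in Theorem \ref{upper}, since $v_0>0$.

Let $L^2>4\gamma$. A traveling wave with interface temperature $\theta\in(0,1)$ exists exactly when $f(\theta)=2\sqrt\gamma\,\theta/\sqrt{1-\theta^2}$. The slope of the right side tends to $2\sqrt\gamma<L$ as $\theta\to0$. So some standard $f$ with $f'\le L$ coincides with it on a short interval of positive temperatures. Its attractor contains an arc of traveling waves, and $D(L,\gamma)\ge1$. Letting $L^2\downarrow4\gamma$ proves the last assertion.

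Finally, if $u$ solves the problem for $(f,\gamma)$, then $u(\mu x,\mu^2t)$ solves it for $(\mu f,\mu^2\gamma)$. Hence $D$ depends only on $L^2/\gamma$. Let $L_*=\sup f_*'$. By Theorem \ref{lower}, $D\ge c_*L_*^{-2}L^2/\gamma$ when $L^2/\gamma\ge L_*^2/\gamma_*$. In the remaining range we use $D\ge1$. Thus $c_0=\min(c_*,\gamma_*)/L_*^2$ will do.
\end{proof}

For the kinetics $f_*$ the dimension in $L^2(\R)$ is of exact order $1/\gamma$ as $\gamma\to0$, while in the weighted norm of Theorem \ref{upper} it stays bounded. The growth is therefore due to the temperature far behind the front. This is consistent with the numerical observation, reported in \cite{FR}, that small heat losses do not change the character of the dynamics. The constant $c_0$ is not explicit, and we do not know whether $\gamma D(L,\gamma)/L^2$ tends to $1/4$ as $L^2/\gamma\to\infty$.

\end{document}
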